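\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem*{intro_thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title[Converse Blaschke-Santal\'o inequalities for general weights]{Converse Blaschke-Santal\'o inequalities for general weights and the Ma-Trudinger-Wang condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the converse of Ball's functional Blaschke-Santal\'o inequality for the duality $f(x)g(y)\le\rho(x\cdot y)^2$. We show that Mahler's bound extends to all powers of the weight $\rho$ if and only if the cost $\log\rho(x\cdot y)$ satisfies the Ma-Trudinger-Wang condition of optimal transport. For a class of completely monotone weights, which includes the stretched exponentials, the bound is different, and we find the exact minimum in every even dimension. We also prove the sharp Mahler inequality for $s$-concave functions without symmetry, with its equality cases, for $-\frac1{n+1}\le s\le1$. Finally, we derive converse transport-entropy inequalities for spherically invariant measures.
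\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $K\subset\R^n$ be a convex body with the origin in its interior, and let $K^\circ=\{y: x\cdot y\le1,\ \forall x\in K\}$ be its polar. Mahler's conjectures are the inequalities
\begin{equation}\label{eq:mahler}
|K||K^\circ|\ge\frac{4^n}{n!}\quad\text{if }K=-K,\qquad\qquad |K||K^\circ|\ge\frac{(n+1)^{n+1}}{(n!)^2}\quad\text{in general.}
\end{equation}
They were known up to a factor $c^n$ by the work of Bourgain and Milman \cite{BM87} and Kuperberg \cite{Kup08}, and have now been proved in two preprints of OpenAI \cite[Theorem 1.1]{OAI26a}, \cite[Theorem 1.1]{OAI26b}. Equality in the second one forces $K$ to be a simplex. Through a reduction due to Fradelizi and Meyer \cite{FM08}, the first one gives
\begin{equation}\label{eq:mahler-fun}
\int e^{-\Phi}\int e^{-\Phi^*}\ge4^n
\end{equation}
for every even, convex, lower semicontinuous $\Phi:\R^n\to\R\cup\{+\infty\}$ with $0<\int e^{-\Phi}<\infty$, where $\Phi^*$ is the Legendre transform. We use these results as stated.

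The upper bound is known for many other dualities. Ball \cite{Bal86} proved that even functions such that $f(x)g(y)\le\rho(|x\cdot y|)^2$ for all $x,y$ satisfy
\begin{equation}\label{eq:ball}
\int f\int g\le Z_\rho^2,\qquad\text{where }Z_\rho=\int_{\R^n}\rho(|x|^2)\,dx.
\end{equation}
Evenness was removed, after a translation, in \cite{FM07,Leh09}, and further costs are treated in \cite{KLR26,LMR26}. Fradelizi, Gozlan, Sadovsky and Zugmeyer \cite{FGSZ23} turned \eqref{eq:ball} into a transport-entropy inequality for every decreasing $\rho$ such that $-\log\rho(e^t)$ is convex. In the converse direction they considered unconditional functions and the weights $\rho_s(t)=(1-st)_+^{1/(2s)}$. For these weights the duality is the polarity of convex bodies in $\R^{n+1}$. No such description is available for a general weight.

Our first objective is to decide when \eqref{eq:ball} has a converse of Mahler type. Call $(f,g)$ a $\rho$-pair if neither function can be increased without violating the constraint (Definition \ref{def:pair}), and let $c_n(\rho)$ be the infimum of $\int f\int g$ over even $\rho$-pairs on $\R^n$. Starting from the indicator of a cube, one expects $c_n(\rho)$ to be at least $\frac{4^n}{n!}\Lambda_n(\rho)$, where
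\[
\Lambda_n(\rho)=\max_{t\ge0}\,t^n\rho(t)^2.
\]
The answer depends on the function $q$ defined by
\begin{equation}\label{eq:q}
q\big(tw'(t)\big)=\frac{w''(t)}{w'(t)^2},\qquad w=-2\log\rho.
\end{equation}
Convexity of $q$ is the weak Ma-Trudinger-Wang condition for the cost $\log\rho(x\cdot y)$, which governs the regularity of optimal maps \cite{MTW05,Loe09}. Theorems \ref{thm:converse} and \ref{thm:necessity} give the following, for the weights of Definition \ref{def:weight}.

\begin{intro_thm}
The function $q$ is convex if and only if
\[
c_n(\rho^\lambda)\ge\frac{4^n}{n!}\,\Lambda_n(\rho^\lambda)
\]
for all $n\ge1$ and $\lambda>0$ such that $Z_{\rho^\lambda}<\infty$. If $q$ is not convex, this inequality fails by a factor exponential in $n$. If $q$ is convex and $\rho$ is log-concave, it is sharp up to a factor $e\sqrt n$, and every even $\rho$-pair satisfies
\[
\frac1{e\sqrt n}\Big(\frac2\pi\Big)^nZ_\rho^2\le\int f\int g\le Z_\rho^2 .
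\]
\end{intro_thm}

The proof attaches to $f$ the set $K_f\subset\R^n$ with radial function $\theta\mapsto\sup_t tf(t\theta)^{1/n}$. This is a variant of the bodies of Ball \cite{Bal88}, which Klartag and Milman \cite{KM05} used to pass from the Legendre transform to polarity up to a universal dilation. We show that, when $q$ is convex, $K_g$ is \emph{exactly} a fixed multiple of $K_f^\circ$ (Theorem \ref{thm:polar}). This step does not use \eqref{eq:mahler}.

For $\rho(t)^2=e^{-t^p}$, the function $q$ is convex precisely when $p\ge1$. For $p<1$ we find the true minimum, as a special case of Theorem \ref{thm:cm}.

\begin{intro_thm}
Let $0<p\le1$ and $\rho(t)^2=e^{-t^p}$. Every even $\rho$-pair on $\R^n$ satisfies
\[
\int f\int g\ge4^n\left(\frac{\Gamma(1+\frac n{2p})}{\Gamma(1+\frac n2)}\right)^2 .
\]
If $n=2k$, equality holds for $f(x_1,x_2)=\mathbf 1_{[-1,1]^k}(x_1)\,e^{-\|x_2\|_\infty^p}$.
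\end{intro_thm}

Together, the two theorems show that for these weights and every $p>0$,
\[
\lim_{n\to\infty}\big(c_n(\rho)/Z_\rho^2\big)^{1/n}=\frac2\pi\min\big(1,2^{1-1/p}\big),
\]
the limit being taken along even $n$. In particular, the Bourgain-Milman inequality does not hold with a constant independent of the weight.

Our second objective is to remove all symmetry assumptions for the $s$-concave duality
\[
\L_sg(y)=\inf_{x:\,g(x)>0}\frac{(1-s\,x\cdot y)_+^{1/s}}{g(x)}.
\]
We prove the following in Corollary \ref{cor:s}. The class $\mathcal C^s$ of $s$-concave functions on which $\L_s$ is a duality is recalled in Section \ref{sec:s}.

\begin{intro_thm}
Let $-\frac1{n+1}\le s\le1$, $s\ne0$, and let $\varepsilon=\pm1$ be the sign of $s$. For every $g\in\mathcal C^s$,
\begin{equation}\label{eq:s-intro}
\int g\int\L_sg\ge\frac{\big(1+(n+\varepsilon)s\big)^{n+\varepsilon+1/s}}{(1+\varepsilon s)^{\varepsilon+1/s}\prod_{j=1}^n(1+js)^2}.
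\end{equation}
The constant is attained, and all extremal functions come from simplices.
\end{intro_thm}

The constant tends to $e^n$ as $s\to0$. In dimension one, inequalities of this type go back to Meyer and Reisner \cite{MR98}. When $1/s$ is a positive integer, \eqref{eq:s-intro} follows from \eqref{eq:mahler} in dimension $n+1/s$ by the lifting method of \cite{AKM04,FM08}. To reach real exponents, we apply \eqref{eq:mahler} to \emph{half} of a body in $\R^{n+1}$, after a projective transformation chosen from two moments of $g$.

Three points remain open. We do not know whether the factor $e\sqrt n$ can be removed, that is, whether the indicator of a cube is an exact minimizer when $\rho$ is log-concave and $q$ is convex. The second theorem is not shown to be sharp for odd $n$. For $s>1$ and for $-\frac1n<s<-\frac1{n+1}$, we obtain \eqref{eq:s-intro} only up to a factor $0.91$.

In Section \ref{sec:TE} we translate the first two theorems into converse transport-entropy inequalities, following \cite{Goz22,FGSZ23}.

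\section{Mahler's inequality and the Ma-Trudinger-Wang condition}\label{sec:MTW}
We first fix the notation and prove a form of Loeper's maximum principle. We then deduce the converse inequality, and finally show that the condition is necessary.

\subsection{Weights and dual pairs}

\begin{defi}\label{def:weight}
A \emph{weight} is a continuous function $\rho:\R_+\to[0,1]$ with $\rho(0)=1$, positive exactly on an interval $[0,T)$ with $T\le\infty$, and such that on $(0,T)$ the function $w=-2\log\rho$ is of class $C^2$ and $\sigma(t)=tw'(t)$ is positive with positive derivative.
\end{defi}

Then $w$ is an increasing bijection from $[0,T)$ onto $\R_+$, and $\sigma$ maps $(0,T)$ onto an interval $(0,\sigma_\infty)$. In dimension $n$ we always assume $n<\sigma_\infty$, which is equivalent to $Z_\rho<\infty$. Put
\[
r=w^{-1},\qquad m=\frac{r'}r=\frac1{\sigma\circ r},\qquad P(\mu)=-\mu\,q(1/\mu).
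\]
We have $m'<0$, so $r$ is log-concave, and
\begin{equation}\label{eq:P}
\frac{r''}{r}=P(m),\qquad m'=P(m)-m^2 .
\end{equation}
The function $P$ is concave if and only if $q$ is convex. If $E>0$ is defined by $m(E)=1/n$, then $\Lambda_n(\rho)=r(E)^ne^{-E}$.

\begin{rem}
Let $p=\nabla_x[w(x\cdot y)]=w'(x\cdot y)y$. Then $\nabla^2_x[w(x\cdot y)]=q(x\cdot p)\,p\otimes p$. The weak Ma-Trudinger-Wang condition for the cost $-w(x\cdot y)$ on $\{0<x\cdot y<T\}$ requires $p\mapsto q(x\cdot p)(p\cdot\xi)^2$ to be convex along lines orthogonal to $\xi$. For $n\ge2$ this means that $q$ is convex. The condition is unchanged when $\rho$ is replaced by $\rho^\lambda$. For $\rho_s$ one has $q\equiv s$. For each of $e^{-t^p}$, $(1-t^p)_+^\beta$ and $(1+t^p)^{-\beta}$, the function $q(\sigma)-(p-1)/\sigma$ is constant, so the condition holds exactly when $p\ge1$.
\end{rem}

\begin{defi}\label{def:pair}
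For $f:\R^n\to\R_+$ not identically zero, let
\[
f^\rho(y)=\inf_{x:\,f(x)>0}\frac{\rho\big((x\cdot y)_+\big)^2}{f(x)}.
\]
A \emph{$\rho$-pair} is a couple $(f,g)$ with $g=f^\rho$, $f=g^\rho$, $\int f>0$ and $\int g>0$.
\end{defi}

As usual, $f^{\rho\rho\rho}=f^\rho$ for bounded $f$. Write a $\rho$-pair as $f=e^{-\varphi}$, $g=e^{-\psi}$. The definition gives $\varphi\ge\varphi(0)=-\inf\psi$ and $\psi\ge\psi(0)=-\inf\varphi$. After replacing $(f,g)$ by $(cf,g/c)$, we may assume that $\varphi$ and $\psi$ are non-negative and vanish at $0$. For $a,b\ge0$ we then have
\begin{align}
A_a:=\{\varphi\le a\}&=\{x: x\cdot y\le r(a+\psi(y))\text{ whenever }\psi(y)<\infty\},\label{eq:A}\\
\{\psi\le b\}&=\{y: h_{A_a}(y)\le r(a+b)\text{ for all }a\ge0\},\label{eq:B}
\end{align}
where $h_A$ is the support function of $A$. These sets are closed, convex and contain the origin.

The next lemma is Loeper's maximum principle \cite{Loe09} in our setting. We need it globally and up to the boundary, so we give a direct proof.

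\begin{lem}\label{lem:loeper}
Assume that $q$ is convex and let $0<u_1<u<u_2$. There are $\lambda_1,\lambda_2>0$ such that
\[
\lambda_1r(u_1+\delta)+\lambda_2r(u_2+\delta)\le r(u+\delta),\qquad\forall\delta\ge-u_1,
\]
with equality at $\delta=0$.
\end{lem}

\begin{proof}
For $\tau\in\R$, define $R_\tau$ by $R_\tau(m(z))=r(z+\tau)/r(z)$ for $z>\max(0,-\tau)$. We claim that $R_\tau$ is concave. Let $0<z_1<z_0<z_2$ and $\theta\in(0,1)$ satisfy $m(z_0)=\theta m(z_1)+(1-\theta)m(z_2)$, and set
\begin{equation}\label{eq:H}
H(\tau)=\theta\,\frac{r(z_1+\tau)}{r(z_1)}+(1-\theta)\frac{r(z_2+\tau)}{r(z_2)},\qquad\tau>-z_1.
\end{equation}
The quotient $M=H'/H$ is a convex combination of the numbers $m(z_i+\tau)$. By \eqref{eq:P}, $H''/H$ is the same convex combination of the numbers $P(m(z_i+\tau))$. Since $P$ is concave, $M'\le P(M)-M^2$. For $\zeta=m^{-1}\circ M$ this reads $m'(\zeta)\zeta'\le m'(\zeta)$, so $\zeta'\ge1$. As $\zeta(0)=z_0$, we get $M(\tau)\le m(z_0+\tau)$ for $\tau\ge0$, and the opposite inequality for $\tau\le0$. Integrating from $0$ gives $H(\tau)\le r(z_0+\tau)/r(z_0)$ in both cases, which is the claim.

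The derivatives of $R_{u_1-u}$ and $R_{u_2-u}$ at $m(u)$ are non-zero and have opposite signs, because $m$ is strictly decreasing. Choose $\lambda_1,\lambda_2>0$ so that $\lambda_1R_{u_1-u}+\lambda_2R_{u_2-u}$ has value $1$ and derivative $0$ at $m(u)$. This concave function is then at most $1$. Evaluating it at $m(u+\delta)$ proves the lemma for $\delta>-u_1$, and the case $\delta=-u_1$ follows by continuity.
\end{proof}

\subsection{From dual pairs to polar bodies}
For $f:\R^n\to\R_+$, define
\[
K_f=\big\{\lambda x: x\in\R^n,\ 0\le\lambda\le f(x)^{1/n}\big\}.
\]

\begin{thm}\label{thm:polar}
If $q$ is convex, then every $\rho$-pair $(f,g)$ satisfies $K_g=\Lambda_n(\rho)^{1/n}K_f^\circ$.
\end{thm}

\begin{proof}
The inclusion $\subset$ follows from $f(x)g(y)(x\cdot y)_+^n\le\Lambda_n(\rho)$. For the other inclusion, normalize the pair as above, so that $K_f=\bigcup_{a\ge0}e^{-a/n}A_a$. Fix $y\in\Lambda_n(\rho)^{1/n}K_f^\circ$ and put $h(a)=h_{A_a}(y)$. Then
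\begin{equation}\label{eq:h}
0\le h(a)\le r(E)\,e^{(a-E)/n},\qquad\forall a\ge0.
\end{equation}
Consider the sets
\[
I_a=\big\{b\ge0: h(a)\le e^{-b/n}r(a+b)\big\},\qquad a\ge0.
\]
If $b$ belongs to all of them, then $\psi(e^{b/n}y)\le b$ by \eqref{eq:B}, and so $y\in K_g$. If $h\equiv0$ we can take $b=0$. Assume $h\not\equiv0$. Each $I_a$ is a closed interval, since $r$ is log-concave. It is bounded when $h(a)>0$, since $e^{-b/n}r(a+b)\to0$ as $b\to\infty$. By Helly's theorem on the line, it suffices to show that these intervals are non-empty and meet pairwise.

We first check that $(E-a)_+\in I_a$. For $a\le E$ this is \eqref{eq:h}. For $a>E$, log-concavity gives $r(a+c)/r(a)\le r(E+c)/r(E)$ for all $c\ge0$. By \eqref{eq:A}, it follows that $\frac{r(E)}{r(a)}A_a\subset A_E$. Hence $h(a)\le r(a)h(E)/r(E)\le r(a)$, that is, $0\in I_a$.

Now suppose that $a_1<a_2$ and $I_{a_1}\cap I_{a_2}=\emptyset$. Some $b$ lies strictly between the two intervals, and it satisfies $(E-a_2)_+<b<E-a_1$. Thus $b>0$, and $a=E-b$ belongs to $(a_1,a_2)$. Apply Lemma \ref{lem:loeper} with $u_i=a_i+b$ and $u=E$. Taking $\delta=c-b$, we obtain
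\[
\lambda_1r(a_1+c)+\lambda_2r(a_2+c)\le r(a+c),\qquad\forall c\ge0,
\]
with equality at $c=b$. By \eqref{eq:A}, $\lambda_1A_{a_1}+\lambda_2A_{a_2}\subset A_a$. Since $b$ lies in neither interval,
\[
h(a)\ge\lambda_1h(a_1)+\lambda_2h(a_2)>e^{-b/n}\big(\lambda_1r(u_1)+\lambda_2r(u_2)\big)=r(E)\,e^{(a-E)/n}.
\]
This contradicts \eqref{eq:h}.
\end{proof}

\begin{thm}\label{thm:converse}
Assume that $q$ is convex.
\begin{itemize}
\item[$(i)$] Every $\rho$-pair satisfies $\int f\int g\ge\frac{(n+1)^{n+1}}{(n!)^2}\Lambda_n(\rho)$, and $c_n(\rho)\ge\frac{4^n}{n!}\Lambda_n(\rho)$.
\item[$(ii)$] If moreover $\rho$ is log-concave, then
\[
\frac1{e\sqrt n}\Big(\frac2\pi\Big)^nZ_\rho^2\le\frac{4^n}{n!}\Lambda_n(\rho)\le c_n(\rho)\le e\sqrt n\,\frac{4^n}{n!}\Lambda_n(\rho).
\]
\end{itemize}
\end{thm}

\begin{proof}
$(i)$ We may assume that both integrals are finite. Since $f$ is non-increasing along rays, $t^nf(t\theta)\le n\int_0^\infty u^{n-1}f(u\theta)\,du$ for all $t>0$ and all unit vectors $\theta$. Taking the supremum over $t$ and integrating in $\theta$ gives $|K_f|\le\int f$, and likewise $|K_g|\le\int g$. By Theorem \ref{thm:polar}, applied to $(f,g)$ and to $(g,f)$, both sets are closed and convex. They have positive and finite volume, so they are convex bodies. Being polar to each other up to a dilation, they contain $0$ in their interiors. Therefore
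\[
\int f\int g\ge|K_f||K_g|=\Lambda_n(\rho)\,|K_f||K_f^\circ|,
\]
and we conclude by \eqref{eq:mahler}. Note that $K_f$ is symmetric when $f$ is even.

$(ii)$ Let $t_*=r(E)$. The tangent line of the convex function $w$ at $t_*$ gives
\begin{equation}\label{eq:tangent}
\rho(t)^2\le\rho(t_*)^2e^{n-nt/t_*},\qquad t\ge0.
\end{equation}
Hence $Z_\rho^2\le(2\pi e/n)^n\Lambda_n(\rho)$, and the first inequality follows from $n!\,e^n/n^n\le e\sqrt n$.

Here $\sigma_\infty=\infty$, so for $\lambda>1$ we have $w(\lambda t)-w(t)\ge\sigma(t)\log\lambda\to\infty$ as $t\to T$. It follows that $(\mathbf 1_K,\rho(h_K)^2)$ is a $\rho$-pair for $K=[-1,1]^n$. Its product is $\frac{4^n}{n!}\int_0^\infty nt^{n-1}\rho(t)^2dt$, and by \eqref{eq:tangent} the last integral is at most $\Lambda_n(\rho)\,n!\,e^n/n^n$.
\end{proof}

\subsection{Necessity of the condition}

\begin{thm}\label{thm:necessity}
If $q$ is not convex, there are $\sigma_0\in(0,\sigma_\infty)$ and $\gamma<1$ such that, for all large even $n$,
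\[
c_n\big(\rho^{n/\sigma_0}\big)\le\gamma^n\,\frac{4^n}{n!}\,\Lambda_n\big(\rho^{n/\sigma_0}\big).
\]
\end{thm}

\begin{proof}
The continuous function $P$ is not midpoint concave. So there are $z_1<z_0<z_2$ with
\[
2m(z_0)=m(z_1)+m(z_2),\qquad 2P(m(z_0))<P(m(z_1))+P(m(z_2)).
\]
Let $H$ be given by \eqref{eq:H} with $\theta=1/2$. At $\tau=0$, the functions $H(\tau)$ and $r(z_0+\tau)/r(z_0)$ have the same value and derivative, and $H$ has the larger second derivative. Hence, for some $\tau_0>0$,
\begin{equation}\label{eq:fail}
r(z_0)H(\tau_0)>r(z_0+\tau_0).
\end{equation}
Set $\sigma_0=1/m(z_0)$, $d=z_2-z_1$, $n=2k$ and $N=n/\sigma_0$. The number
\[
\ell=\Lambda_n(\rho^N)^{1/n}=\max_t\,te^{-w(t)/\sigma_0}
\]
does not depend on $n$, and the maximum is attained only at $t=r(z_0)$. On $\R^k\times\R^k$ define
\[
f(x_1,x_2)=\exp\Big(-N\max\big\{w(\|x_1\|_\infty),\,w(\|x_2\|_\infty)-d\big\}\Big).
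\]
This is the $\rho^N$-transform of the function equal to $1$ at the signed basis vectors of the first factor, to $e^{-Nd}$ at those of the second, and to $0$ elsewhere. The $\rho^N$-transform of $f$ is $g=e^{-N\Psi}$, where
\[
\Psi=\sup_{a\ge0}\big\{w\big(r(a)\|y_1\|_1+r(a+d)\|y_2\|_1\big)-a\big\}.
\]
Since $r(a+d)/r(a)$ is bounded for $a\ge1$, $\Psi$ is bounded near $0$. Thus $(f,g)$ is an even $\rho^N$-pair.

Integrating over level sets,
\[
\int f=2^nN\int_0^\infty\Big(\sqrt{r(a)r(a+d)}\,e^{-a/\sigma_0}\Big)^nda.
\]
The function in brackets is log-concave, integrable and maximal at $a=z_1$. Therefore
\begin{equation}\label{eq:intf}
\limsup\Big(\int f\Big)^{1/n}\le2\sqrt{r(z_1)r(z_2)}\,e^{-z_1/\sigma_0}.
\end{equation}
In the variables $s_i=2r(z_i)\|y_i\|_1$, and with $\Theta=\sqrt{s_1s_2}\,e^{-(\Psi+z_1)/\sigma_0}$,
\begin{equation}\label{eq:intg}
\int g=\frac{e^{nz_1/\sigma_0}}{((k-1)!)^2\,(r(z_1)r(z_2))^k}\iint_{\R_+^2}\Theta^n\,\frac{ds_1ds_2}{s_1s_2}.
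\end{equation}
Let $t=(s_1+s_2)/2$. The choice $a=z_1$ gives $\Psi+z_1\ge w(t)$, so
\[
\Theta\le\sqrt{s_1s_2}\,e^{-w(t)/\sigma_0}\le te^{-w(t)/\sigma_0}\le\ell.
\]
As $\sigma_0<\sigma_\infty$, this shows that $\Theta$ vanishes at infinity and is integrable against $ds_1ds_2/(s_1s_2)$. The value $\ell$ could only be reached at $s_1=s_2=r(z_0)$. At that point, the choice $a=z_1+\tau_0$ and \eqref{eq:fail} give $\Psi+z_1>z_0=w(t)$. Since $\Theta$ is upper semicontinuous, $\max\Theta<\ell$. Finally, $n!\le k^22^n((k-1)!)^2$, so \eqref{eq:intf} and \eqref{eq:intg} yield
\[
\limsup\Big(n!\int f\int g\Big)^{1/n}\le4\max\Theta<4\ell .\qedhere
\]
\end{proof}

\section{Completely monotone weights}
For the weights of this section, the minimizers in even dimension are built on a splitting of $\R^n$ into two halves, like the functions in the previous proof.

\begin{thm}\label{thm:cm}
Let $\rho$ be a weight such that $\rho^2$ is completely monotone and $q$ is non-decreasing. Then
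\begin{equation}\label{eq:cm}
c_n(\rho)\ge\Big(\frac4\pi\Big)^n\left(\int_{\R^n}\rho(|x|^2)^2\,dx\right)^2 .
\end{equation}
If $\sigma_\infty=\infty$ and $n=2k$, equality holds, and the minimum is attained by
\[
f(x_1,x_2)=\mathbf 1_{\{\|x_1\|_\infty\le1\}}\,\rho(\|x_2\|_\infty)^2,\qquad g(y_1,y_2)=\rho(\|y_1\|_1)^2\,\mathbf 1_{\{\|y_2\|_1\le1\}}.
\]
\end{thm}

For $\rho^2=e^{-t^p}$ with $p\le1$ we have $q(\sigma)=(p-1)/\sigma$ and $\sigma_\infty=\infty$. This gives the second theorem of the introduction.

\begin{proof}
By Bernstein's theorem, $\rho(t)^2=\int_0^\infty e^{-\lambda t}d\nu(\lambda)$ for a probability measure $\nu$ on $(0,\infty)$. In particular $w$ is concave, hence subadditive. The right-hand side of \eqref{eq:cm} equals $4^n(\int\lambda^{-n/2}d\nu)^2$.

Let $(e^{-\varphi},e^{-\psi})$ be a normalized even $\rho$-pair with finite integrals, and put $\Phi=r\circ\varphi$. The function $r''/r'=-q(1/m)$ is non-increasing. So for every $c\ge0$ the function $t\mapsto r(w(t)+c)$, whose derivative is $r'(w(t)+c)/r'(w(t))$, is concave. By \eqref{eq:A}, the epigraph of $\Phi$ is the intersection of the sets
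\[
\big\{(x,t):t\ge0,\ x\cdot y\le r(w(t)+\psi(y))\big\},\qquad\psi(y)<\infty.
\]
Thus $\Phi$ is even, convex and lower semicontinuous. Its sublevel sets have finite volume, and the large ones have positive volume, so $0<\int e^{-\lambda\Phi}<\infty$ for all $\lambda>0$.

Both $\Phi$ and $\Phi^*$ are non-negative, and subadditivity gives
\[
w((x\cdot y)_+)\le w\big(\Phi(x)+\Phi^*(y)\big)\le\varphi(x)+w(\Phi^*(y)).
\]
Hence $e^{-\psi}\ge\rho(\Phi^*)^2$, while $e^{-\varphi}=\rho(\Phi)^2$. Applying \eqref{eq:mahler-fun} to $\lambda\Phi$ gives $\int e^{-\lambda\Phi}\int e^{-\lambda\Phi^*}\ge(4/\lambda)^n$. By the Cauchy-Schwarz inequality,
\[
\int e^{-\varphi}\int e^{-\psi}\ge\left(\int\Big(\int e^{-\lambda\Phi}\int e^{-\lambda\Phi^*}\Big)^{1/2}d\nu(\lambda)\right)^2\ge4^n\Big(\int\lambda^{-n/2}d\nu\Big)^2 .
\]
This is \eqref{eq:cm}.

For the function $f$ of the statement,
\[
-\log f^\rho(y)=\sup_{t\ge0}\big\{w(\|y_1\|_1+t\|y_2\|_1)-w(t)\big\}.
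\]
If $\|y_2\|_1\le1$, this equals $w(\|y_1\|_1)$ by subadditivity. Otherwise it is at least $\sup_t\sigma(t)\log\|y_2\|_1=\infty$. So $f^\rho=g$, and in the same way $g^\rho=f$. Finally, $\int f=4^kk!\int\lambda^{-k}d\nu$ and $\int g=\frac{4^k}{k!}\int\lambda^{-k}d\nu$, which gives equality.
\end{proof}

\section{Mahler's inequality for $s$-concave functions without symmetry}\label{sec:s}
Let $\mathcal R$ be the set of convex bodies $K\subset\R^n\times\R$ which contain the origin in their interior and are invariant under $(x,t)\mapsto(x,-t)$. Each of them has the form $K=\{(x,t):x\in K_0,\ |t|\le k(x)\}$, with $k$ concave on a convex body $K_0\subset\R^n$. The polar $K^\circ$ also belongs to $\mathcal R$. Its base is $K_0^\circ$, and we denote its profile by $k^\circ$. For $\alpha>0$, put
\[
W_\alpha(K)=\int_K|t|^{\alpha-1}dx\,dt\int_{K^\circ}|\tau|^{\alpha-1}dy\,d\tau .
\]
We first bound this weighted volume product, and then return to functions.

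\subsection{A weighted volume product}

\begin{thm}\label{thm:weighted}
Let $K\in\mathcal R$, $\alpha\ge1$ and $L=n+\alpha+1$. Then
\begin{equation}\label{eq:weighted}
W_\alpha(K)\ge\frac{4\,\Gamma(\alpha)^2L^L}{\Gamma(L)^2(\alpha+1)^{\alpha+1}}.
\end{equation}
Equality holds if and only if $K_0$ is a simplex with vertices $v_0,\dots,v_n$, the function $k$ is affine and vanishes at $v_1,\dots,v_n$, and $(\alpha+1)v_0+v_1+\dots+v_n=0$. For $0<\alpha<1$, inequality \eqref{eq:weighted} holds with its right-hand side multiplied by $4e^{-4/e}>0.91$.
\end{thm}

We use the conic form of \eqref{eq:mahler}, due to Klartag \cite{Kla18}; see also \cite{OAI26b}. Let $D\subset\R^d$ be a closed convex cone with non-empty interior and containing no line. Let $D^*=\{\zeta:\zeta\cdot z\ge0,\ \forall z\in D\}$ and $\chi_D(V)=\int_De^{-V\cdot z}dz$. The integrals $\chi_D(V)$ and $\chi_{D^*}(U)$ are finite exactly when $V$ and $U$ are interior to $D^*$ and $D$. Their product is then $((d-1)!)^2(U\cdot V)^{-d}$ times the volume product of the section $D\cap\{z:V\cdot z=V\cdot U\}$ with respect to the point $U$. Hence
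\begin{equation}\label{eq:cone}
\chi_D(V)\chi_{D^*}(U)\ge\Big(\frac d{U\cdot V}\Big)^d\ge e^{d-U\cdot V},
\end{equation}
and equality between the two ends forces $D$ to be a linear image of $\R_+^d$.

The following lemma is a crossing argument of the kind that goes back to Berwald \cite{Ber47}.

\begin{lem}\label{lem:cross}
Let $\alpha\ge1$ and let $G:\R_+\to\R_+$ be log-concave with $0<\int G<\infty$. Choose $M,a>0$ such that $G(t)$ and $Me^{-at}$ have the same moments of orders $\alpha-1$ and $\alpha$. Then $G(0)\le M$ and
\[
\int_0^\infty G(t)e^{-vt}dt\le\frac M{a+v},\qquad\forall v>-a.
\]
If equality holds for some $v<0$, then $G(t)=Me^{-at}$ for all $t>0$.
\end{lem}

\begin{proof}
Suppose that $\Delta(t)=G(t)-Me^{-at}$ does not vanish identically on $(0,\infty)$. The set $\{\Delta>0\}$ is an interval, by log-concavity. Since $\Delta(t)t^{\alpha-1}$ is orthogonal to affine functions, $\Delta$ changes sign at least twice. So the endpoints of this interval satisfy $0<t_1<t_2<\infty$, and in particular $G(0)\le M$. The function $j(t)=t^{1-\alpha}e^{-vt}$ is convex, and strictly convex if $v<0$. If $j_0$ is the affine function equal to $j$ at $t_1$ and $t_2$, then $(j-j_0)\Delta\le0$. Therefore
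\[
\int_0^\infty\Delta(t)e^{-vt}dt=\int_0^\infty(j-j_0)(t)\,\Delta(t)\,t^{\alpha-1}dt\le0,
\]
with strict inequality if $v<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Consider the dual cones
\[
C=\{(\lambda x,\lambda):x\in K_0,\ \lambda\ge0\},\qquad C^*=\{(-\mu y,\mu):y\in K_0^\circ,\ \mu\ge0\}
\]
in $\R^{n+1}$, and the concave functions $F(\lambda x,\lambda)=\lambda k(x)$ and $F^\circ(-\mu y,\mu)=\mu k^\circ(y)$. Let $V=(0,1)$, $U=(0,L)$ and
\[
G(t)=\int_{C\cap\{F\ge t\}}e^{-V\cdot z}dz,\qquad G^\circ(t)=\int_{C^*\cap\{F^\circ\ge t\}}e^{-U\cdot\zeta}d\zeta,\qquad t\ge0.
\]
These functions are log-concave by Pr\'ekopa's theorem. Integration in $\lambda$ and $\mu$ gives
\[
W_\alpha(K)=\frac{4\,\Gamma(\alpha)^2L^L}{\Gamma(L)^2}\,Q,\qquad Q=\frac1{\Gamma(\alpha)^2}\int_0^\infty t^{\alpha-1}G(t)\,dt\int_0^\infty t^{\alpha-1}G^\circ(t)\,dt.
\]
We have to compare $Q$ with $(\alpha+1)^{-\alpha-1}$.

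\emph{The inequality for $\alpha\ge1$.} Let $Me^{-at}$ and $M^\circ e^{-bt}$ be the exponentials that Lemma \ref{lem:cross} attaches to $G$ and $G^\circ$. With $\kappa=ab$, we have $Q=MM^\circ\kappa^{-\alpha}$. The cone over the upper half of $K$ and its dual are
\[
D=\{(z,t):z\in C,\ 0\le t\le F(z)\},\qquad D^*=\{(\zeta,\tau):\zeta\in C^*,\ \tau\ge-F^\circ(\zeta)\}.
\]
For $v>-a$ and $0<u<b$, Fubini's theorem and the lemma give
\begin{align*}
\chi_D(V,v)&=\int_0^\infty G(t)e^{-vt}dt\le\frac M{a+v},\\
\chi_{D^*}(U,u)&=\frac{G^\circ(0)}u+\int_0^\infty G^\circ(t)e^{ut}dt\le\frac{M^\circ b}{u(b-u)}.
\end{align*}
By \eqref{eq:cone} with $d=n+2$, the product of the left-hand sides is at least $e^{1-\alpha-uv}$. Taking $v=1/u-a$, we obtain
\[
MM^\circ\ge\Big(1-\frac ub\Big)e^{au-\alpha},\qquad 0<u<b.
\]
If $\kappa\le1$, let $u\to0$ to get $Q\ge e^{-\alpha}>(\alpha+1)^{-\alpha-1}$. If $\kappa>1$, take $u=b-1/a$ to get
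\[
Q\ge\frac{e^{\kappa-\alpha-1}}{\kappa^{\alpha+1}}\ge(\alpha+1)^{-\alpha-1}.
\]

\emph{The equality cases.} If equality holds in \eqref{eq:weighted}, then $\kappa>1$ and every inequality used for the last choice of $u$ and $v$ is an equality. So $G^\circ$ is an exponential and $D$ is simplicial. One facet of $D$ is $C\times\{0\}$. In suitable linear coordinates $z_0,\dots,z_n$, the other facets are given by $z_i\ge c_it$, and $C=\R_+^{n+1}$. We have $c_i\ge0$, because $D$ projects onto $C$. After rescaling and relabelling, $F=\min(z_0,\dots,z_l)$ for some $l\ge0$. In the dual coordinates, $F^\circ=\zeta_0+\dots+\zeta_l$.

Thus $G^\circ/G^\circ(0)$ is the tail function of a sum of $l+1$ independent exponential variables. If $l\ge1$, the variance of this sum is smaller than the square of its mean, so it is not exponential. Hence $l=0$, which says that $K_0$ is a simplex and that $k$ is affine and vanishes on a facet.

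For any such body, put $p_i=U_iV_i$. Then $Q=p_0^{-\alpha-1}(p_1\cdots p_n)^{-1}$ and $\sum p_i=L$, and the numbers $p_i/L$ are the barycentric coordinates of the origin in $K_0$. By the weighted arithmetic-geometric mean inequality, $Q=(\alpha+1)^{-\alpha-1}$ exactly when $p_0=\alpha+1$ and $p_1=\dots=p_n=1$.

\emph{The range $0<\alpha<1$.} Let $a=G(0)/\int G$. The function $G(t)-G(0)e^{-at}$ has integral zero, and is first non-negative and then non-positive. Since $t^{\alpha-1}$ decreases,
\[
\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}G(t)\,dt\ge G(0)^{1-\alpha}\Big(\int G\Big)^\alpha,
\]
and the same holds for $G^\circ$. Applying \eqref{eq:cone} to $C$ and to the cone over $K$ gives $G(0)G^\circ(0)\ge e^{-\alpha}$ and $4\int G\int G^\circ\ge e^{1-\alpha}$. Hence $Q\ge4^{-\alpha}$. It remains to note that the minimum of $(\alpha+1)^{\alpha+1}4^{-\alpha}$ is $4e^{-4/e}$.
\end{proof}

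\subsection{The functional inequality}
For $s>0$, let $\mathcal C^s$ consist of the functions $g=k^{1/s}\mathbf 1_{K_0}$ with $K\in\mathcal R$. These are the upper semicontinuous integrable $s$-concave functions that are positive near the origin. For $-1/n<s<0$, let $\mathcal C^s$ consist of the functions $g(x)=\|(x,1)\|_K^{1/s}$ with $K\in\mathcal R$, where $\|\cdot\|_K$ is the gauge of $K$. This is the class identified in \cite[Section 2.3]{FGSZ23}.

\begin{cor}\label{cor:s}
Let $-\frac1{n+1}\le s\le1$ and $s\ne0$. Set $\alpha=1/s$ if $s>0$, and $\alpha=1/|s|-n$ if $s<0$. Then \eqref{eq:s-intro} holds for all $g\in\mathcal C^s$, with equality if and only if $K$ is an equality case of Theorem \ref{thm:weighted}. For the other non-zero $s>-1/n$, it holds up to the factor $4e^{-4/e}$.
\end{cor}

\begin{proof}
If $s>0$, then $\L_sg(y)=(k^\circ\mathbf 1_{K_0^\circ})(sy)^{1/s}$. If $s<0$, the reflection symmetry of $K$ gives $\L_sg(y)=\|(|s|y,1)\|_{K^\circ}^{1/s}$. In both cases $\int_K|t|^{\alpha-1}=2|s|\int g$, as one sees by integrating along vertical lines in the first case and along rays from the origin in the second. Therefore
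\[
\int g\int\L_sg=\frac{W_\alpha(K)}{4|s|^{n+2}}.
\]
The stated range of $s$ corresponds to $\alpha\ge1$, and inserting \eqref{eq:weighted} gives \eqref{eq:s-intro}.
\end{proof}

\section{Transport-entropy form of the converse inequalities}\label{sec:TE}
Let $\rho$ be a positive weight, let $d\mu_\rho=Z_\rho^{-1}\rho(|x|^2)\,dx$, and let $\T$ be the optimal transport cost for
\[
\omega(x,y)=\log\frac{\rho(|x\cdot y|)^2}{\rho(|x|^2)\rho(|y|^2)}=S(x)+S(y)-w(|x\cdot y|),\qquad S(x)=\tfrac12w(|x|^2).
\]
For a symmetric probability measure $\nu$ with compact support, define
\[
\K(\nu)=\inf_\eta\big\{H(\eta|\mu_\rho)-\T(\nu,\eta)\big\},
\]
where $H$ now denotes relative entropy and $\eta$ runs over the same class of measures. The direct inequality of \cite[Theorem 3.1]{FGSZ23} says that $\K(\nu)\ge-H(\nu|\mu_\rho)$. The dualization used in \cite{Goz22,FGSZ23} for the Gaussian space and the sphere turns our results into upper bounds.

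\begin{cor}
For all symmetric, compactly supported probability measures $\nu_1,\nu_2$ on $\R^n$,
\[
\K(\nu_1)+\K(\nu_2)+\T(\nu_1,\nu_2)\le\log\frac{Z_\rho^2}{c_n(\rho)}.
\]
If $\rho$ is log-concave and $q$ is convex, the right-hand side is at most $n\log\frac\pi2+1+\frac12\log n$.
\end{cor}

\begin{proof}
Let $B$ be a closed centered ball of radius $R$ containing both supports. By Kantorovich duality \cite[Theorem 5.10]{Vil09} and symmetrization, there are even continuous functions $\varphi_0,\psi_0$ on $B$ with $\varphi_0(x)+\psi_0(y)\ge w(|x\cdot y|)$ and
\[
\T(\nu_1,\nu_2)=\int(S-\varphi_0)\,d\nu_1+\int(S-\psi_0)\,d\nu_2 .
\]
Define $g=e^{-\psi}=(e^{-\varphi_0}\mathbf 1_B)^\rho$ and $f=e^{-\varphi}=g^\rho$. This is an even $\rho$-pair, with $\varphi\le\varphi_0$ and $\psi\le\psi_0$ on $B$. Up to an additive constant, both $\varphi$ and $\psi$ are at least $w(R|\cdot|)$, so their sublevel sets are compact.

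For large $a$, let $\eta$ have density proportional to $f\mathbf 1_{\{\varphi\le a\}}$. Then
\[
H(\eta|\mu_\rho)=\int(S-\varphi)\,d\eta+\log\frac{Z_\rho}{\int_{\{\varphi\le a\}}f},\qquad\T(\nu_2,\eta)\ge\int(S-\varphi)\,d\eta+\int(S-\psi_0)\,d\nu_2 .
\]
Letting $a\to\infty$ gives $\K(\nu_2)\le\log(Z_\rho/\int f)-\int(S-\psi_0)\,d\nu_2$. Adding the corresponding bound for $\K(\nu_1)$ proves the inequality. The last assertion is Theorem \ref{thm:converse} $(ii)$.
\end{proof}

\end{document}
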